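\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{url, amssymb, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\retr}{\mathcal R}
\newcommand{\fat}{\mathcal D}
\newcommand{\tB}{\widetilde B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\med}{med}

\title{Lipschitz clustering, means, and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip6mm

\begin{abstract}
Let $X(n)$ be the space of nonempty subsets of a metric space $X$ with at most $n$ points. When $X$ has a Lipschitz bicombing, we prove that $X(k)$ is a Lipschitz retract of $X(n)$ if and only if $X$ has symmetric Lipschitz means of all orders up to $n$. Among compact or unbounded quasiconvex spaces, a bicombing and means together characterize clustering that keeps track of individual points. The alternating groups give a new obstruction for every $n\ge5$: there is a compact geodesic space in which sets of fewer than $n$ points can be clustered but sets of $n$ points cannot. Hence no finite list of retractions implies the Lipschitz clustering property. We also answer two questions of Kovalev.
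\end{abstract}

\maketitle

\section{Introduction}

The nonempty subsets of a metric space $X$ with at most $n$ elements form a metric space $X(n)$ under the Hausdorff distance. A Lipschitz retraction $X(n)\to X(k)$ is a stable way to summarize $n$ data points by $k$ cluster centers. If such retractions exist for all $n>k\ge1$, then $X$ is said to have the Lipschitz Clustering Property (LCP). Kovalev asked for a characterization of these spaces in~\cite[Problem 4.1]{Kovalev2015} and studied the problem in~\cite{KovalevLCP}.

The LCP holds for Hilbert spaces~\cite{Kovalev2016}, Hadamard spaces~\cite{BacakKovalev}, and uniformly disconnected spaces~\cite{KovalevLCP}. It was recently proved for all normed spaces and, more generally, for spaces with a Lipschitz barycenter~\cite{Kovalev2026}. In the other direction, all the obstructions found in~\cite{KovalevLCP} are visible on sets of at most four points. This leaves open which structure on $X$ is responsible for clustering, and whether finitely many retractions suffice to detect it.

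We show that two structures are involved: a stable choice of paths, called a Lipschitz bicombing, and stable symmetric averages, called Lipschitz means. Our first main result is the criterion in Section~\ref{sec:criterion}. By Theorem~\ref{thm:criterion}, a space with a Lipschitz bicombing admits a Lipschitz retraction $X(n)\to X(k)$ if and only if it has Lipschitz means of orders $2,\dots,n$. In particular, the answer does not depend on $k$. Theorem~\ref{thm:labeled} removes the bicombing from the hypotheses. It shows that in a compact or unbounded quasiconvex space, the bicombing and the means together are equivalent to clustering in which each point is assigned to its center in a Lipschitz way. They are also equivalent to the LCP combined with a Lipschitz mixer. We do not know whether the mixer can be omitted here (Question~\ref{q:mixer}). Neither theorem assumes completeness or a bound on dimension.

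The retractions themselves are built in Section~\ref{sec:switch}, from a four-variable operation that also exists in many disconnected spaces. The construction gives a short proof of the qualitative part of~\cite{Kovalev2026}, although with much worse constants. It also shows that the irrational numbers have the LCP, which settles one of the cases listed in~\cite[Question 7.4]{KovalevLCP}.

Our second main result, Theorem~\ref{thm:hierarchy}, determines where the criterion can first fail. Means of orders $2$ and $3$ produce a mean of order $4$, by the pairing trick used to solve the quartic equation. No other order comes for free. For every $n\ge5$ we use the simplicity of the alternating group $A_n$ to construct a compact geodesic space $X$ such that
\[
X(k)\text{ is a Lipschitz retract of }X(m)\iff m<n\qquad(1\le k<m).
\]
Thus the LCP cannot be tested on sets of bounded size. The same construction gives LCP spaces whose retraction constants grow faster than any prescribed sequence (Theorem~\ref{thm:growth}), so the barycenters of~\cite{Kovalev2026} are far from necessary.

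Two more questions from~\cite{KovalevLCP} are answered in full. Proposition~\ref{prop:turning} shows that path-connected LCP spaces have bounded turning, as asked for homeomorphic images of $\mathbb R^d$ in Question~7.3. Section~\ref{sec:descent} shows that a Lipschitz retraction $X(n+1)\to X(n)$ need not yield one from $X(n)$ to $X(n-1)$, whatever $n\ge 2$ is. This answers Question~7.2. Open problems are collected in Section~\ref{sec:questions}.

Continuous means go back to Aumann~\cite{Aumann}. Lipschitz mixers were studied by Hohti~\cite{Hohti}, and Lipschitz means by Kovalev~\cite{KovalevMeans}. We borrow two ideas from universal algebra: the discriminator operation~\cite{Pixley}, and the use of $A_5$ by Carvalho and Krokhin~\cite{CarvalhoKrokhin} to rule out a symmetric operation on a finite structure. The device of adding distant auxiliary points comes from the proof of~\cite[Theorem 5.1]{KovalevLCP}.

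\section{Definitions and preliminary results}\label{sec:prelim}

We write $\Delta$ for the Hausdorff metric and $B(o,r)$ for a closed ball. Cartesian powers carry the maximum metric, and $S_n$ acts on $X^n$ by permuting coordinates. A tuple $x\in X^n$ \emph{lists} the set $A=\{x_1,\dots,x_n\}$. In this case we put $\diam x=\diam A$ and $\delta_n(A)=\min_{i<j}d(x_i,x_j)$. If $\retr\colon X(n)\to X(n-1)$ is an $L$-Lipschitz retraction, then comparing $A$ with a set obtained by deleting one point of a closest pair gives
\begin{equation}\label{eq:displacement}
\Delta(\retr(A),A)\le(L+1)\delta_n(A).
\end{equation}

A space is \emph{quasiconvex} if any two points $x,y$ are joined by a curve of length at most $Cd(x,y)$, with $C$ fixed. Such a space is bi-Lipschitz equivalent to a length space, namely itself with the induced length metric.

\begin{definition}
An \emph{$m$-mean} on $X$ is an $S_m$-invariant map $\mu\colon X^m\to X$ such that $\mu(x,\dots,x)=x$. The \emph{averaging index} $\nu(X)\in\{1,2,\dots,\infty\}$ is the supremum of all $n$ such that $X$ has a Lipschitz $m$-mean for every $m\le n$. A \emph{mixer} is a map $M\colon X^3\to X$ such that $M(x,x,y)=M(x,y,x)=M(y,x,x)=x$.
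\end{definition}

\begin{definition}
Let $U\subset X^2$. A \emph{$K$-bicombing over $U$} is a map $\gamma\colon U\times[0,1]\to X$ such that $\gamma(x,y,0)=x$, $\gamma(x,y,1)=y$, and
\begin{equation}\label{eq:bicombing}
d(\gamma(x,y,t),\gamma(x',y',t'))\le K\max(d(x,x'),d(y,y'))+Kd(x,y)|t-t'|.
\end{equation}
When $U=X^2$, we call $\gamma$ a \emph{Lipschitz bicombing} on $X$.
\end{definition}

The paths of a bicombing need not be geodesics, and reversing them need not give paths of the same bicombing. A space with a Lipschitz bicombing is quasiconvex, and $\gamma(x,x,t)=x$. The existence of Lipschitz means, mixers, and bicombings is bi-Lipschitz invariant.

\begin{definition}
Let $\fat_n$ be the set of all $x\in X^n$ that have two equal entries. A \emph{labeled retraction} of $X^n$ is an $S_n$-equivariant Lipschitz retraction $\Phi\colon X^n\to\fat_n$.
\end{definition}

A labeled retraction provides cluster centers and also assigns the point $x_i$ to the center $\Phi_i(x)$.

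\begin{lemma}\label{lem:forget}
If $X^n$ has an $L$-Lipschitz labeled retraction $\Phi$, then there is a $(4L+5)$-Lipschitz retraction $X(n)\to X(n-1)$.
\end{lemma}

\begin{proof}
Let $\retr(A)$ be the set listed by $\Phi(x)$, where $x$ lists $A$. If $|A|<n$, then $x\in\fat_n$ and $\retr(A)=A$. If $|A|=n$, then $\retr(A)$ is well defined by equivariance. Since $x$ is within distance $\delta_n(A)$ of $\fat_n$, the map $\retr$ satisfies~\eqref{eq:displacement}.

Let $\eta=\Delta(A,A')$. If both $\delta_n(A)$ and $\delta_n(A')$ are at most $2\eta$, then~\eqref{eq:displacement} gives $\Delta(\retr(A),\retr(A'))\le(4L+5)\eta$. Otherwise, say $\delta_n(A)>2\eta$. The $n$ balls of radius $\eta$ centered in $A$ are disjoint, so each contains exactly one point of $A'$. Hence $A$ and $A'$ are listed by tuples at distance at most $\eta$, and $\Delta(\retr(A),\retr(A'))\le L\eta$.
\end{proof}

\begin{definition}
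A \emph{switch} on $X$ is a Lipschitz map $\sigma\colon X^4\to X$ such that
\[
\sigma(a,a,x,y)=x,\qquad\text{and}\qquad\sigma(a,b,x,y)=y\ \text{ whenever }d(x,y)\le d(a,b).
\]
\end{definition}

\begin{lemma}\label{lem:switch}
A space with a $K$-bicombing has a $5K$-Lipschitz switch.
\end{lemma}

\begin{proof}
Let $s=d(x,y)$ and $t=\min(1,d(a,b)/s)$, with $t=1$ when $s=0$. Define $\sigma(a,b,x,y)=\gamma(x,y,t)$. Since $st=\min(s,d(a,b))$, for two quadruples at distance $\eta$ we have $s|t-t'|\le|st-s't'|+t'|s-s'|\le4\eta$. Now apply~\eqref{eq:bicombing}.
\end{proof}

We also need two standard facts about Lipschitz maps.

\begin{lemma}\label{lem:glue}
If a length space is covered by a locally finite family of closed sets, and a map $f$ is $L$-Lipschitz on each of them, then $f$ is $L$-Lipschitz.
\end{lemma}

\begin{proof}
Every point $z'$ sufficiently close to $z$ lies in a member of the cover that contains $z$. Hence $d(f(z),f(z'))\le Ld(z,z')$ for such $z'$, and $f$ increases the lengths of curves by a factor of at most $L$.
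\end{proof}

\begin{lemma}\label{lem:approx}
Let $Q$ be a closed subset of a compact metric space $P$. Let $f$ be a continuous map from $P$ to $\mathbb R^N$ or $\ell^\infty$ that is Lipschitz on $Q$. Then $f$ is a uniform limit of Lipschitz maps that agree with $f$ on $Q$.
\end{lemma}

\begin{proof}
Take a Lipschitz extension $f_0$ of $f|_Q$ and a Lipschitz map $f_1$ uniformly close to $f$. Then use $\chi f_0+(1-\chi)f_1$, where $\chi\colon P\to[0,1]$ is Lipschitz, equals $1$ on $Q$, and vanishes outside a small neighborhood of $Q$.
\end{proof}

\section{Clustering with a switch}\label{sec:switch}

\begin{theorem}\label{thm:switch}
Let $X$ be a metric space with a switch, and suppose $2\le n\le\nu(X)$. Then $X^n$ has a labeled retraction. Its Lipschitz constant depends only on $n$ and on the Lipschitz constants of the switch and of the means of orders at most $n$.
\end{theorem}

We first solve the problem without regard to symmetry. Call $\{i,j\}$ a \emph{closest pair} of $x\in X^n$ if $i\ne j$ and $d(x_i,x_j)$ is minimal among such pairs. Let $\mathcal F$ be the set of all Lipschitz maps $\Phi\colon X^n\to X^n$ such that
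\begin{enumerate}[(i)]
\item $\Phi(x)=x$ for $x\in\fat_n$;
\item $\Phi_i(x)=\Phi_j(x)$ whenever $\{i,j\}$ is a closest pair of $x$.
\end{enumerate}
Every element of $\mathcal F$ is a retraction onto $\fat_n$.

\begin{lemma}\label{lem:ordered}
If $X$ has a switch $\sigma$, then $\mathcal F$ is nonempty.
\end{lemma}

\begin{proof}
Given $i<j$, define $y_{ij}(x)$ by starting with the point $x_j$ and applying the maps $z\mapsto\sigma(x_a,x_b,x_i,z)$ for all $a<b$, in some fixed order. If $\{i,j\}$ is a closest pair of $x$, then all these maps fix $x_j$, so $y_{ij}(x)=x_j$. If $x\in\fat_n$, then one of the maps is constant with value $x_i$, and all of them fix $x_i$. So $y_{ij}(x)=x_i$ in that case.

The operation $P(u,v,z)=\sigma(u,v,z,u)$ satisfies
\begin{equation}\label{eq:pixley}
P(u,u,z)=z,\qquad P(u,v,u)=P(u,v,v)=u.
\end{equation}
Enumerate the pairs $i<j$. Let $T^0_x$ be the identity map of $X$, and if $(i,j)$ is the $l$th pair, let
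\[
T^l_x(z)=P\bigl(T^{l-1}_x(x_i),\ T^{l-1}_x(y_{ij}(x)),\ T^{l-1}_x(z)\bigr).
\]
Each $T^l_x(z)$ is a Lipschitz function of $(x,z)$. If $x\in\fat_n$, then every $T^l_x$ is the identity, by the first equation in~\eqref{eq:pixley}. If the $l$th pair $\{i,j\}$ is a closest pair of $x$, the other two equations give $T^l_x(x_i)=T^l_x(x_j)$. This equality persists at all later steps. Thus $\Phi(x)=(T_x(x_1),\dots,T_x(x_n))$ belongs to $\mathcal F$, where $T_x$ is the last of the maps $T_x^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
The group $S_n$ acts on $\mathcal F$ by $\pi\cdot\Phi=\pi\circ\Phi\circ\pi^{-1}$, and we need a fixed point of this action. A Lipschitz $m$-mean $\mu$ can be applied to maps $\Phi^1,\dots,\Phi^m\in\mathcal F$ coordinatewise:
\[
\mu(\Phi^1,\dots,\Phi^m)_i(x)=\mu(\Phi^1_i(x),\dots,\Phi^m_i(x)).
\]
The result again satisfies (i) and (ii), and this operation commutes with the action of $S_n$.

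Consider the chain $S_1\subset S_2\subset\dots\subset S_n$. By Lemma~\ref{lem:ordered} some element of $\mathcal F$ is fixed by $S_1$. Suppose $\Phi$ is fixed by $S_{m-1}$, and let $\pi_1,\dots,\pi_m$ represent the left cosets of $S_{m-1}$ in $S_m$. Every element of $S_m$ permutes the list $\pi_1\cdot\Phi,\dots,\pi_m\cdot\Phi$. Therefore $\mu(\pi_1\cdot\Phi,\dots,\pi_m\cdot\Phi)$ is fixed by $S_m$. Induction on $m$ produces the labeled retraction. It is a composition of copies of $\sigma$ and of the means, in a pattern that depends only on $n$, and this gives the claim about its constant.
\end{proof}

\begin{corollary}\label{cor:switch}
A metric space with a switch has the LCP if and only if it has Lipschitz means of all orders.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:switch} and Lemma~\ref{lem:forget}. Conversely, a Lipschitz retraction $X(m)\to X$ defines a Lipschitz $m$-mean.
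\end{proof}

For example, suppose $X$ has a barycenter $\beta$ in the sense of~\cite{Kovalev2026}. This is a map from finitely supported probability measures to $X$ that is Lipschitz for the $1$-Wasserstein distance and sends the Dirac mass $\delta_x$ to $x$. Then $\beta((1-t)\delta_x+t\delta_y)$ is a Lipschitz bicombing and $\beta(\frac1m\sum\delta_{x_i})$ is a Lipschitz $m$-mean, so Corollary~\ref{cor:switch} applies.

\begin{example}\label{ex:irrational}
The set $X=\mathbb R\setminus\mathbb Q$ has the LCP. Since the minimum is a Lipschitz mean of any order, we only need a switch.

For $z=(a,b,x)\in\mathbb R^3$ let $h(z)=x+|a-b|$. This function is $3$-Lipschitz in the maximum norm. Let $\Omega=\{a\ne b\}$. Choose $N\subset\Omega\cap\mathbb Q^3$ that meets every compact subset of $\Omega$ in a finite set and satisfies $\dist(z,N)\le|a-b|/20$ for $z\in\Omega$. Define
\[
u(z)=\inf_{p\in N}\bigl(h(p)+5\|z-p\|\bigr).
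\]
The expression in parentheses lies between $h(z)+2\|z-p\|$ and $h(z)+8\|z-p\|$. Hence $u$ is $5$-Lipschitz and $h\le u\le h+\frac25|a-b|$. For $z\in\Omega$, only the finitely many $p$ with $\|z-p\|\le|a-b|/4$ matter, so the infimum is attained. Then $u(z)$ is a rational number plus or minus five times a coordinate of $z$. Outside $\Omega$ we have $u(z)=x$. Thus $u(X^3)\subset X$, and the median
\[
\sigma(a,b,x,y)=\med\bigl(-u(a,b,-x),\ y,\ u(a,b,x)\bigr)
\]
is a switch on $X$.
\end{example}

\section{Bicombings, means, and retractions}\label{sec:criterion}

This section contains the converses of Theorem~\ref{thm:switch}.

\begin{theorem}\label{thm:criterion}
Let $X$ be a metric space with a Lipschitz bicombing, and let $1\le k<n$. Then $X(k)$ is a Lipschitz retract of $X(n)$ if and only if $\nu(X)\ge n$.
\end{theorem}

\begin{theorem}\label{thm:labeled}
Let $X$ be a quasiconvex metric space that is either compact or unbounded. For every $n\ge4$, the following are equivalent.
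\begin{enumerate}[(a)]
\item $X$ has a Lipschitz bicombing and $\nu(X)\ge n$.
\item $X^m$ has a labeled retraction for $m=2,\dots,n$.
\item $X$ has a Lipschitz mixer, and $X(k)$ is a Lipschitz retract of $X(n)$ for some $k$ with $3\le k<n$.
\end{enumerate}
\end{theorem}

In both proofs we first construct the required map on a part of $X$, using auxiliary points far from that part to occupy some of the $k$ centers. We then glue these maps together.

\begin{lemma}\label{lem:local-mean}
Let $\retr\colon X(n)\to X(k)$ be an $L$-Lipschitz retraction, where $L\ge1$ and $k<n$, and let $K=10L^k$. Suppose $r>0$ and $P\subset X$ consists of $k-1$ points at mutual distances at least $Kr$. Then on the set
\[
\Omega=\{A\in X(n)\colon\diam A\le r,\ \dist(A,P)\ge Kr\}
\]
there is a $K$-Lipschitz map $c\colon\Omega\to X$ with $c(\{x\})=x$ whenever $\{x\}\in\Omega$.
\end{lemma}

\begin{proof}
Let $\lambda=L^kr$, and choose nested sets $P_0\subset\dots\subset P_{k-1}=P$ with $|P_i|=i$. Given $A\in\Omega$, put $A_0=A$. For $0\le i<k$, let $A_{i+1}$ consist of the points of $\retr(A_i\cup P_i)$ within distance $\lambda$ of $A$. We claim that
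\[
1\le|A_{i+1}|\le k-i\quad\text{and}\quad\Delta(A_{i+1},\{x\})\le L^{i+1}r\quad\text{for all }x\in A.
\]
By induction, $A_i\cup P_i$ has at most $n$ points and is within distance $L^ir$ of $\{x\}\cup P_i$. The latter set is fixed by $\retr$, so $\retr(A_i\cup P_i)$ is within distance $L^{i+1}r\le\lambda$ of it. The balls $B(p,\lambda)$, $p\in P_i$, are disjoint and lie at distance at least $9\lambda$ from $A$. Each contains a point of $\retr(A_i\cup P_i)$, and the remaining points form $A_{i+1}$. This proves the claim.

In particular $A_k$ is a single point $c(A)$, and $c(\{x\})=x$. Let $A,A'\in\Omega$ and $\eta=\Delta(A,A')$. If $\eta>r$, then $d(c(A),c(A'))\le2\lambda+\eta\le K\eta$. If $\eta\le r$, we show by induction that $\Delta(A_i,A_i')\le L^i\eta$. Indeed, a point of $A_{i+1}$ is within distance $L^{i+1}\eta\le\lambda$ of some point of $\retr(A_i'\cup P_i)$. That point is too far from $P$ to lie outside $A_{i+1}'$. The same holds with $A$ and $A'$ interchanged.
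\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $\nu(X)\ge n$, then Lemma~\ref{lem:switch}, Theorem~\ref{thm:switch}, and Lemma~\ref{lem:forget} give Lipschitz retractions $X(n)\to X(n-1)\to\dots\to X(k)$.

For the converse we may assume that $X$ is a length space with more than one point. Let $\gamma$ be its bicombing. Fix $m\le n$ and $o\in X$, and for $x\in X^m$ let $\rho(x)=\max_id(o,x_i)$. Both $\rho(x)$ and $\diam x$ are symmetric Lipschitz functions of $x$.

\textsc{Case 1}: $X$ is unbounded. Let $B_j=B(o,2^{j+1})$ for $j\ge0$. Lemma~\ref{lem:local-mean} gives symmetric $K$-Lipschitz maps $\mu_j\colon B_j^m\to X$ with $\mu_j(x,\dots,x)=x$, where $K$ does not depend on $j$. Put $\mu=\mu_0$ where $\rho\le1$, and
\[
\mu(x)=\gamma\bigl(\mu_j(x),\ \mu_{j+1}(x),\ 2^{-j}\rho(x)-1\bigr)\quad\text{where }2^j\le\rho(x)\le2^{j+1}.
\]
These formulas agree on overlaps and define an $m$-mean. On the $j$th shell we have $d(\mu_j(x),\mu_{j+1}(x))\le2K\diam x\le2^{j+3}K$. By~\eqref{eq:bicombing}, $\mu$ is Lipschitz there with a constant independent of $j$, and Lemma~\ref{lem:glue} applies.

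\textsc{Case 2}: $X$ is bounded. Choose $s>0$ such that $d(o,\cdot)$ takes all values in $[0,5s]$. Choose $k-1$ points outside $B(o,4s)$ and another $k-1$ points in $B(o,s)$. For small $r>0$, Lemma~\ref{lem:local-mean} applied to these two sets gives symmetric Lipschitz maps $\mu_0$ and $\mu_1$ on the tuples with $\diam x\le r$. The first is defined where $\rho\le3s$ and the second where $\rho\ge2s$, and both send $(x,\dots,x)$ to $x$. For $\diam x\le r$ let
\[
\mu'=\begin{cases}\mu_0,&\rho\le2s,\\ \gamma(\mu_0,\mu_1,\rho/s-2),&2s\le\rho\le3s,\\ \mu_1,&\rho\ge3s.\end{cases}
\]
Put $\mu(x)=\gamma(\mu'(x),o,r^{-1}\diam x)$ if $\diam x\le r$, and $\mu(x)=o$ if $\diam x\ge r$. This $m$-mean is Lipschitz on each of four closed sets that cover $X^m$, hence Lipschitz.
\end{proof}

\begin{corollary}\label{cor:four}
No metric space has $\nu(X)=3$. Consequently, if $X$ has a Lipschitz bicombing and $X(2)$ is a Lipschitz retract of $X(3)$, then $X(3)$ is a Lipschitz retract of $X(4)$.
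\end{corollary}

\begin{proof}
If $\mu_3$ is a $3$-mean and $x*y$ is a $2$-mean, then
\[
\mu_3\bigl((x_1*x_2)*(x_3*x_4),\ (x_1*x_3)*(x_2*x_4),\ (x_1*x_4)*(x_2*x_3)\bigr)
\]
is a $4$-mean; compare~\cite[Lemma 4]{CarvalhoKrokhin}. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

The next lemma extracts a bicombing from a retraction. As a distant pair of points moves apart, the retraction is forced to merge $x$ and $y$. The mixer turns this two-valued motion into a path.

\begin{lemma}\label{lem:local-bicombing}
Let $X$ be a length space with a Lipschitz mixer $M$ and an $L$-Lipschitz retraction $\retr\colon X(k+1)\to X(k)$, where $k\ge3$ and $L\ge1$. There are constants $C$ and $K$ such that a $K$-bicombing over $B(o,r)^2$ exists whenever $B(o,Cr)\ne X$.
\end{lemma}

\begin{proof}
Let $\lambda=2(L+1)r$. If $C$ is large, then by connectedness there are points $p_1,\dots,p_{k-2}$ with $d(o,p_i)=100i\lambda$.

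We first find a $1$-Lipschitz curve $b\colon[0,5\lambda]\to B(p_1,13\lambda)$ such that
\begin{equation}\label{eq:clock}
d(b(0),b(s))\ge s/2\quad\text{for all }s\in[0,5\lambda].
\end{equation}
Join $p_1$ to a point at distance $10\lambda$ by a unit speed curve $\beta$ of length $\ell\le13\lambda$. Let $s_0$ minimize $f(s)=d(p_1,\beta(s))-s/2$ on $[0,\ell]$. Then $f(s_0)\le0$ and $f(\ell)\ge\ell/4$. Since $f$ increases at rate at most $1/2$, we get $\ell-s_0\ge\ell/2\ge5\lambda$. The curve $b(s)=\beta(s_0+s)$ satisfies~\eqref{eq:clock} because $f(s_0+s)\ge f(s_0)$.

For $x,y\in B(o,r)$ and $s\in[0,5\lambda]$, let
\[
A=\{x,y,b(0),b(s),p_2,\dots,p_{k-2}\}\in X(k+1),\qquad g(x,y,s)=\retr(A)\cap B(o,2\lambda).
\]
By~\eqref{eq:displacement} we have $\Delta(\retr(A),A)\le(L+1)d(x,y)\le\lambda$. So $\retr(A)$ is contained in the union of the $k-1$ disjoint balls $B(o,2\lambda)$ and $B(p_i,14\lambda)$, and it meets each of them. Thus $g$ takes values in $X(2)$. It is $L$-Lipschitz, since the diameter of $B(o,2\lambda)$ is less than its distance from the other balls. Also, $g$ is symmetric in $x$ and $y$, and $g(x,y,0)=\{x,y\}$.

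Let $T=5(L+1)d(x,y)$, so that $T\le5\lambda$. We claim that $g(x,y,T)$ is a singleton. This is clear if $x=y$. Otherwise $d(b(0),b(T))>2(L+1)d(x,y)$ by~\eqref{eq:clock}. Then $\retr(A)$ has two points in $B(p_1,14\lambda)$, which leaves only one for $g$.

If $C$ is large enough, Lemma~\ref{lem:local-mean} gives a map $c$ on the subsets of $B(o,2\lambda\Lip(M))$ with at most two points. Writing $g(x,y,tT)=\{u,v\}$ for $t\in[0,1]$, define
\[
h(x,y,t)=c\bigl(\{M(x,u,v),\ M(x,v,u)\}\bigr).
\]
Any two elements of $X(2)$ can be listed by pairs whose distance equals their Hausdorff distance. Hence $h$ satisfies~\eqref{eq:bicombing} with a constant that depends only on $L$, $k$, and $\Lip(M)$. The mixer identities give $h(x,y,0)=x$ and $\{h(x,y,1)\}=g(x,y,T)$. In particular $h(x,y,1)=h(y,x,1)$. The path $h(x,y,\cdot)$ followed by the reverse of $h(y,x,\cdot)$ is the required bicombing.
\end{proof}

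\begin{proof}[Proof of Theorem~\ref{thm:labeled}]
Lemma~\ref{lem:switch} and Theorem~\ref{thm:switch} show that (a) implies (b).

Assume (b). Lemma~\ref{lem:forget} gives a Lipschitz retraction $X(n)\to X(n-1)$. The map $\fat_3\to X$ that sends a triple to its repeated entry is $1$-Lipschitz, because any two triples in $\fat_3$ have their repeated entries in a common position. Its composition with a labeled retraction of $X^3$ is a Lipschitz mixer. This proves (c).

Assume (c), and let $M$ be the mixer. By Theorem~\ref{thm:criterion} it suffices to construct a Lipschitz bicombing. We may assume that $X$ is a length space with more than one point. Restricting the retraction to $X(k+1)$ makes Lemma~\ref{lem:local-bicombing} available.

\textsc{Case 1}: $X$ is unbounded. With $B_j$ and $\rho$ as in the previous proof, there are $K$-bicombings $\gamma_j$ over $B_j^2$. Fix $N$ with $2^N\ge2K+1$. Put $\gamma=\gamma_0$ where $\rho(x,y)\le1$. Where $2^j\le\rho(x,y)\le2^{j+1}$, put
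\[
\gamma(x,y,t)=\gamma_{j+N}\bigl(\gamma_j(x,y,t),\ \gamma_{j+1}(x,y,t),\ 2^{-j}\rho(x,y)-1\bigr).
\]
The first two arguments are within distance $2^{j+2}K$ of $x$, so they lie in $B_{j+N}$. The formulas agree on overlaps, and each path runs from $x$ to $y$ with speed at most $K^2d(x,y)$. For fixed $t$, the map $\gamma$ is $9K^2$-Lipschitz on each shell, hence on $X^2$ by Lemma~\ref{lem:glue}.

\textsc{Case 2}: $X$ is compact. Call a set $U\subset X^2$ \emph{good} if there is a map $h\colon X^2\times[0,1]\to X$ that satisfies~\eqref{eq:bicombing} for some $K$, with $h(x,y,0)=x$ everywhere and $h(x,y,1)=y$ on $U$. If $h_1$ and $h_2$ work for $U_1$ and $U_2$, then
\[
M\bigl(h_1(x,y,t),\ h_2(x,y,t),\ y\bigr)
\]
works for $U_1\cup U_2$. By compactness, it remains to show that every point $(x_0,y_0)$ has a good neighborhood.

There is a bicombing $\gamma$ over some closed neighborhood $V$ of $(x_0,y_0)$. For $x_0=y_0$ this is Lemma~\ref{lem:local-bicombing}. For $x_0\ne y_0$, take $V$ so small that $d(x,y)$ is bounded below on $V$, and concatenate three paths: from $x$ to $x_0$, from $x_0$ to $y_0$, and from $y_0$ to $y$. The first and last are given by the lemma, and the middle one is a fixed Lipschitz path. Now take a Lipschitz function $\chi\colon X^2\to[0,1]$ that equals $1$ near $(x_0,y_0)$ and vanishes outside $V$. The map equal to $\gamma(x,y,\chi(x,y)t)$ on $V$ and to $x$ elsewhere shows that $\{\chi=1\}$ is good.
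\end{proof}

Without a mixer, the two-valued motion still sweeps out a continuum. Recall that a space has \emph{bounded turning} if any two points $x,y$ lie in a compact connected set of diameter at most $Cd(x,y)$, with $C$ fixed.

\begin{proposition}\label{prop:turning}
A path-connected metric space with an $L$-Lipschitz retraction $\retr\colon X(4)\to X(3)$ has bounded turning, with $C=20(L+1)$.
\end{proposition}

\begin{proof}
Let $x\ne y$ and $\lambda=(L+1)d(x,y)$. If $X=B(x,10\lambda)$, any path from $x$ to $y$ will do. Otherwise choose $a\notin B(x,10\lambda)$. Let $b\colon[0,1]\to X$ be a path from $a$ toward $x$, stopped when it first reaches distance $3\lambda$ from $a$. By~\eqref{eq:displacement}, the set $\retr(\{x,y,a,b(t)\})$ lies in $B(x,2\lambda)\cup B(a,4\lambda)$. Its part $g(t)$ in the first ball is nonempty and depends continuously on $t$. We have $g(0)=\{x,y\}$. The set $g(1)$ is a singleton, since two points are needed in the second ball.

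The union $E$ of all sets $g(t)$ is compact and has diameter at most $4\lambda$. For a nonempty open and closed subset of $E$, the set of $t$ for which $g(t)$ meets it is nonempty, open, and closed in $[0,1]$. Thus every such subset contains the point $g(1)$, and $E$ is connected.
\end{proof}

\section{Spaces with finite averaging index}\label{sec:hierarchy}

The restriction in Corollary~\ref{cor:four} is the only one on the averaging index, even in the presence of a bicombing.

\begin{theorem}\label{thm:hierarchy}
For every $n\ge2$ with $n\ne4$ there is a complete separable length space $X$ with a Lipschitz bicombing and $\nu(X)=n-1$. Consequently, for $1\le k<m$, a Lipschitz retraction $X(m)\to X(k)$ exists if and only if $m<n$.

For $n\ge5$ the space $X$ can be chosen compact, geodesic, and of finite Hausdorff dimension.
\end{theorem}

The space $X$ is assembled from flat bundles over graphs of large girth. Their fiber has means of orders below $n$ that commute with the holonomy, and the bundles inherit these means. An $n$-mean applied to an $n$-point orbit in each fiber would give an almost flat section, which is impossible if the holonomy is random.

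Let $G=A_n$ if $n=3$ or $n\ge5$, and let $G=S_2$ if $n=2$. This group acts transitively on $\{1,\dots,n\}$. It is simple and has more than $(n-1)!$ elements. Therefore
\begin{equation}\label{eq:simple}
\text{every action of $G$ on a set with fewer than $n$ elements is trivial.}
\end{equation}

A \emph{labeled graph} is a finite simple graph $B=(V,E)$ in which each edge $e$ has an orientation $(e^-,e^+)$ and a label $g_e\in G$. It determines a covering graph $\tB$ with vertex set $V\times G$ and edges from $(e^-,g)$ to $(e^+,gg_e)$. The group $G$ acts freely on $\tB$ by left multiplication, and $\tB/G=B$. The next lemma uses a random labeling argument that is familiar from the study of unique games; see, for instance,~\cite{CMM}.

\begin{lemma}\label{lem:graphs}
Let $G$ act by isometries on a compact metric space $S$ of diameter at most $1$, with no common fixed point. Then there is $\theta\in(0,1]$ with the following property. There are labeled graphs $B$ of arbitrarily large girth such that for every equivariant map $s\colon V\times G\to S$, the average of $d(s(p),s(p'))$ over all edges $pp'$ of $\tB$ is at least $\theta$.
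\end{lemma}

\begin{proof}
By compactness,
\[
4\theta:=\min_{a,b\in S}\frac1{|G|}\sum_{g\in G}d(a,gb)>0.
\]
Let $N$ be a finite $\theta/2$-net in $S$. Regular graphs of any degree at least $2$ and arbitrarily large girth exist~\cite{ErdosSachs}, so we can choose $B$ with $8\theta^2|E|>|V|\log|N|$.

An equivariant map has the form $(v,g)\mapsto gs(v)$ with $s\colon V\to S$, and the average in question is
\[
\frac1{|E|}\sum_{e\in E}d\bigl(s(e^-),g_es(e^+)\bigr).
\]
Choose the labels independently and uniformly at random. For fixed $s$, the terms are independent, lie in $[0,1]$, and have expectations at least $4\theta$. By Hoeffding's inequality, their average is at most $2\theta$ with probability at most $e^{-8\theta^2|E|}$. Since $|N|^{|V|}e^{-8\theta^2|E|}<1$, some labeling makes the average exceed $2\theta$ for all $s\colon V\to N$. Moving the values of an arbitrary $s$ into $N$ changes each term by at most $\theta$.
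\end{proof}

\begin{definition}
A \emph{fiber} is a complete separable metric space $F$ of diameter at most $1$ with an isometric action of $G$, such that:
\begin{enumerate}[(F1)]
\item $F$ has an equivariant Lipschitz bicombing, and an equivariant Lipschitz $m$-mean for each $m<n$;
\item there are $a_1,\dots,a_n\in F$ with $ga_i=a_{g(i)}$ for all $g\in G$ and all $i$;
\item the conclusion of Lemma~\ref{lem:graphs} holds with $F$ in place of $S$.
\end{enumerate}
\end{definition}

Condition (F2) holds as soon as the stabilizer of $1\in\{1,\dots,n\}$, a proper subgroup of $G$, has a fixed point in $F$. Our first fiber is a space of measurable functions, in the style of Hartman and Mycielski~\cite{HartmanMycielski}.

\begin{lemma}\label{lem:fiber1}
There is a fiber for which (F1) holds with a $10$-bicombing and $m$-Lipschitz $m$-means. It also has Lipschitz means of all orders, not necessarily equivariant.
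\end{lemma}

\begin{proof}
Let $S$ be the disjoint union of the sets $G/H$ over all proper subgroups $H$, with all nonzero distances equal to $1$. Every proper subgroup has a fixed point in $S$, while $G$ has none. By~\eqref{eq:simple}, each $A\in S(n-1)$ has a proper stabilizer. Choosing a fixed point of the stabilizer for one set in each orbit, we obtain an equivariant map $c\colon S(n-1)\to S$ with $c(\{a\})=a$.

Let $F$ consist of the measurable functions $[0,1]\to S$, modulo null sets, where $d(u,v)$ is the Lebesgue measure of $\{u\ne v\}$. Constant functions give (F2). An equivariant map into $F$ yields an equivariant map into $S$ at almost every point of $[0,1]$, so (F3) follows from Lemma~\ref{lem:graphs} by integration. Applying $c$ pointwise gives an equivariant $m$-Lipschitz $m$-mean for $m<n$. The pointwise minimum with respect to a linear order on $S$ gives Lipschitz means of all orders.

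To define the bicombing, let $\phi(s)$ be the measure of $\{u\ne v\}\cap[0,s]$, and put
\[
\gamma(u,v,t)(s)=\begin{cases}v(s),&\phi(s)\le t\,d(u,v),\\ u(s),&\text{otherwise.}\end{cases}
\]
The function $\phi$ pushes Lebesgue measure on $\{u\ne v\}$ forward to Lebesgue measure on $[0,d(u,v)]$. Hence $\gamma(u,v,\cdot)$ is a constant speed geodesic from $u$ to $v$, and $\gamma$ is clearly equivariant. Replace $(u,v)$ by a pair $(u',v')$ at distance $\eta$. The two pairs agree outside a set of measure at most $2\eta$, and both $\phi(s)$ and $t\,d(u,v)$ change by at most $2\eta$. Outside that set, the value $\gamma(u,v,t)(s)$ can change only if $u(s)\ne v(s)$ and $|\phi(s)-t\,d(u,v)|\le4\eta$. Such $s$ form a set of measure at most $8\eta$. This proves~\eqref{eq:bicombing} with $K=10$.
\end{proof}

A compact fiber is supplied by a theorem of Oliver~\cite[Theorem 4]{Oliver}, applied to the family of all proper subgroups. It states that \emph{a finite nonabelian simple group $G$ acts smoothly on a closed disk $D$ in such a way that the fixed set $D^G$ is empty and $D^H$ is a disk for every proper subgroup $H$.}

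\begin{lemma}\label{lem:fiber2}
If $n\ge5$, there is a fiber that is a compact smooth submanifold, with boundary, of a Euclidean space.
\end{lemma}

\begin{proof}
Embed Oliver's disk $D$ smoothly and equivariantly in an orthogonal representation of $G$, with $\diam D\le1$. For some $r>0$, the nearest point projection $\pi$ onto $D$ is well defined, equivariant, and Lipschitz on the closed $r$-neighborhood of $D$. Conditions (F2) and (F3) hold by the properties of the action and Lemma~\ref{lem:graphs}.

For (F1), consider the following pairs $(P,\Gamma)$: the space $D^2\times[0,1]$ with the group $G$, and the space $D^m$ with the group $G\times S_m$, where $m<n$. In both cases $\Gamma$ acts on $D$ through $G$. No stabilizer of a point of $P$ projects onto $G$. In the second case this is because $D$ has no nonempty $G$-invariant subset with fewer than $n$ points, by~\eqref{eq:simple}.

\textbf{Claim}: If $Q\subset P$ is closed and invariant, then every equivariant Lipschitz map $f\colon Q\to D$ has an equivariant Lipschitz extension $P\to D$.

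Extend $f$ to a Lipschitz map from $P$ into the Euclidean space, average over $\Gamma$, and compose with $\pi$. This extends $f$ equivariantly to a neighborhood of $Q$. Since $D$ has an invariant triangulation~\cite{Illman}, the space $P$ has arbitrarily fine invariant triangulations in which the stabilizer of each simplex fixes it pointwise. So we may take the neighborhood to be an invariant subcomplex. Now extend over the remaining orbits of simplices, in order of dimension. This is possible because the boundary of a simplex with stabilizer $H$ is mapped into the disk $D^H$. Finally, approximate the resulting continuous map using Lemma~\ref{lem:approx}, average over $\Gamma$, and compose with $\pi$. The Claim is proved.

Applied to the diagonal of $D^m$, the Claim gives an equivariant Lipschitz $m$-mean. To get the bicombing, extend the map $\pi((1-t)x+ty)$ from the set of all $(x,y,t)$ with $t\in\{0,1\}$ or $|x-y|\le r$. The bound on the speed in~\eqref{eq:bicombing} follows from this formula when $|x-y|\le r$, and from the Lipschitz property of the extension when $|x-y|>r$.
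\end{proof}

We now define the bundles. Fix a fiber $F$ and a number $\epsilon\in(0,1]$. Take a labeled graph $B$ as in (F3), of girth at least $10\epsilon^{-2}$. Give the edges of $\tB$ length $\epsilon^2$ and use the path metric, with infinite distance between different components. Then every cycle in $\tB$ has length at least $10$. Also, every $g\ne1$ moves each point of $\tB$ by at least $10$, since a path from $p$ to $gp$ projects to a noncontractible loop in $B$.

Let $W=\tB\times F$, with the diagonal action of $G$ and the metric
\[
d_W((p,a),(p',a'))=\max\bigl(d(p,p'),\ \epsilon\,d(a,a')\bigr).
\]
The \emph{bundle} $Z(F,\epsilon)$ is the orbit space $W/G$ with the metric
\[
d([w],[w'])=\min\Bigl(1,\ \min_{g\in G}d_W(w,gw')\Bigr).
\]
It is complete and separable, and it is compact if $F$ is. Since nontrivial elements of $G$ move points by at least $10$,
\begin{equation}\label{eq:lift}
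d([w],[w'])=\min(1,d_W(w,w'))\quad\text{whenever }d_W(w,w')\le5.
\end{equation}
Hence every subset of the bundle of diameter less than $1$ has an isometric lift to $W$, unique up to the action of $G$.

We say that a mean or a bicombing is \emph{local} if it is defined only on tuples of diameter at most $1/4$.

\begin{lemma}\label{lem:bundle}
Let $Z=Z(F,\epsilon)$ and $K\ge4$.
\begin{enumerate}[(a)]
\item If $F$ has an equivariant $K$-bicombing, then $Z$ has a local $K$-bicombing.
\item If $F$ has an equivariant $K$-Lipschitz $m$-mean, then $Z$ has a local $K$-Lipschitz $m$-mean.
\item If $F$ has any Lipschitz $m$-mean, then $Z$ has a local Lipschitz $m$-mean.
\end{enumerate}
\end{lemma}

\begin{proof}
Balls of radius $1$ in $\tB$ are convex subtrees. In a tree, the geodesics form a $1$-bicombing. The circumcenter of a finite set is $1$-Lipschitz for the Hausdorff metric. Indeed, if $A$ has circumcenter $c$ and circumradius $R$, then $\max_{a\in A}d(z,a)=R+d(z,c)$ for all $z$, and one compares this identity for two sets at their two centers.

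Given a tuple of diameter at most $1/4$ in $Z$, lift it to $W$. Apply the tree operation to the first coordinates and the operation of $F$ to the second, and project the result to $Z$. By equivariance, the outcome does not depend on the lift. Two tuples at distance less than $1/4$ can be lifted together, so they satisfy the required estimate with constant $K$. For tuples at distance at least $1/4$ the estimate holds because $\diam Z\le1$. This proves (a) and (b).

For (c), let $\mu$ be a Lipschitz $m$-mean on $F$ and let $\gamma$ be the equivariant bicombing. To a vertex $p=(v,g)$ of $\tB$ assign the mean $\mu_p(a)=g\mu(g^{-1}a)$, where $a\in F^m$. If $p$ has parameter $t\in[0,1]$ on the edge from $p^-$ to $p^+$, let $\mu_p(a)=\gamma(\mu_{p^-}(a),\mu_{p^+}(a),t)$. Then $\mu_p(a)$ is Lipschitz in $(p,a)$, and $\mu_{gp}(ga)=g\mu_p(a)$. Repeat the proof of (b), applying $\mu_p$ to the second coordinates, where $p$ is the circumcenter of the first coordinates.
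\end{proof}

A cone turns local operations into global ones. Given a sequence of bundles $Z_j$, let $Z$ be their disjoint union, with distance $1$ between points of different bundles. The \emph{cone} over this sequence is the union $X$ of the sets $Z_j\times[0,2^{-j}]$, with all points $(z,0)$ identified to a single apex, and with the metric
\[
d((z,s),(w,t))=|s-t|+\min(s,t)\,d(z,w).
\]
The triangle inequality holds because $\diam Z\le1$. The cone is complete and separable, and it is compact if every $Z_j$ is.

\begin{lemma}\label{lem:cone}
Let $K\ge1$. If every $Z_j$ has a local $K$-Lipschitz $m$-mean, then $X$ has a $(K+9)$-Lipschitz $m$-mean. If every $Z_j$ has a local $K$-bicombing, then $X$ has a $3(K+9)$-bicombing.
\end{lemma}

\begin{proof}
The local operations on the spaces $Z_j$ together form a local operation on $Z$ with the same constant. For a tuple $x$ with entries $x_i=(z_i,t_i)$, let
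\[
\tau(x)=\bigl(\min_it_i\bigr)\max(0,\ 1-4\diam z).
\]
Let $x'$ be another tuple at distance $\eta$, and let $t$ be the least of all the numbers $t_i$ and $t_i'$. Then $t\,d(z_i,z_i')\le\eta$ for all $i$, which gives $|\tau(x)-\tau(x')|\le\eta+8\eta$.

For a $K$-Lipschitz map $f$ from tuples of diameter at most $1/4$ into $Z$, put $\hat f(x)=(f(z),\tau(x))$. This is understood as the apex when $\tau(x)=0$. Since $\min(\tau(x),\tau(x'))\le t$, we have
\[
d(\hat f(x),\hat f(x'))\le9\eta+Kt\max_id(z_i,z_i')\le(K+9)\eta.
\]
If $f$ is the local mean, then $\hat f$ is a mean on $X$.

Now let $x=(z,s)$ and $y=(w,t)$, and write $\tau=\tau(x,y)$. Go from $(z,s)$ down to $(z,\tau)$, then along the local bicombing at height $\tau$ to $(w,\tau)$, and then up to $(w,t)$. Spend a third of the time on each part. The vertical parts have length at most $|s-t|+4\min(s,t)d(z,w)\le4d(x,y)$, and at each fixed time they are $10$-Lipschitz in $(x,y)$. The middle part has speed at most $3Kd(x,y)$. At each fixed time it is of the form $\hat f$, hence $(K+9)$-Lipschitz in $(x,y)$.
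\end{proof}

\begin{lemma}\label{lem:obstruction}
If one of the bundles in the cone $X$ is $Z_j=Z(F,\epsilon)$, then every $n$-mean on $X$ has Lipschitz constant at least $\theta/(4\epsilon)$, where $\theta$ is given by (F3).
\end{lemma}

\begin{proof}
Suppose $\mu$ is an $L$-Lipschitz $n$-mean with $L\epsilon<\theta/4\le1/4$. Let $h=2^{-j}$. For each vertex $p$ of $\tB$ define
\[
\psi(p)=\mu\bigl(([p,a_1],h),\dots,([p,a_n],h)\bigr).
\]
Since $[gp,a_i]=[p,a_{g^{-1}(i)}]$ and $\mu$ is symmetric, we have $\psi(gp)=\psi(p)$.

All arguments of $\mu$ are within distance $h\epsilon$ of the first one. Therefore $\psi(p)$ is within distance $Lh\epsilon<h/4$ of $([p,a_1],h)$. It follows that $\psi(p)=(\zeta(p),t(p))$ with $t(p)\ge h/2$ and $d(\zeta(p),[p,a_1])<1/2$. Thus $\zeta(p)\in Z_j$, and $\zeta(p)$ has exactly one lift $w(p)=(b(p),s(p))\in W$ with $d(b(p),p)<1/2$. By uniqueness, $w(gp)=gw(p)$. So $s\colon V\times G\to F$ is equivariant.

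If $p$ and $p'$ are adjacent, then $d(\psi(p),\psi(p'))\le Lh\epsilon^2$. Hence $d(\zeta(p),\zeta(p'))\le2L\epsilon^2<1$. Since $d_W(w(p),w(p'))\le2$, formula~\eqref{eq:lift} yields
\[
\epsilon\,d(s(p),s(p'))\le d_W(w(p),w(p'))=d(\zeta(p),\zeta(p'))\le2L\epsilon^2.
\]
Thus $d(s(p),s(p'))<\theta$ for every edge $pp'$, contrary to (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Take a fiber $F$ from Lemma~\ref{lem:fiber1}, or from Lemma~\ref{lem:fiber2} if $n\ge5$. Let $X$ be the cone over the bundles $Z_j=Z(F,1/j)$, $j\ge1$. By Lemmas~\ref{lem:bundle} and~\ref{lem:cone}, it has a Lipschitz bicombing and Lipschitz $m$-means for all $m<n$. By Lemma~\ref{lem:obstruction} it has no Lipschitz $n$-mean. The bicombing makes $X$ quasiconvex, so we may pass to the induced length metric. The statement about retractions follows from Theorem~\ref{thm:criterion}.

With the fiber from Lemma~\ref{lem:fiber2}, the length space $X$ is compact, hence geodesic. It is a countable union of Lipschitz images of $[0,1]^2\times F$, so its Hausdorff dimension is at most $\dim F+2$.
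\end{proof}

In a space with a Lipschitz barycenter, the constants of the retractions $X(n)\to X(n-1)$ grow at most polynomially~\cite{Kovalev2026}. No bound of any kind follows from the LCP itself.

\begin{theorem}\label{thm:growth}
For every sequence of positive numbers $(L_n)$ there is a complete separable length space $X$ with a Lipschitz bicombing and the LCP, such that every retraction $X(n)\to X(n-1)$ with $n\ge5$ has Lipschitz constant at least $L_n$.
\end{theorem}

\begin{proof}
For $j\ge5$ let $F_j$ be the fiber from Lemma~\ref{lem:fiber1} for the group $A_j$, and let $\theta_j$ be its constant in (F3). Let $X$ be the cone over the bundles $Z_j=Z(F_j,\epsilon_j)$, $j\ge5$, where the numbers $\epsilon_j$ will be chosen below. Then $X$ has a bicombing with an absolute constant.

Fix $m$. By Lemma~\ref{lem:bundle}, the bundles with $j>m$ have local $m$-means with constant $\max(m,4)$, and the finitely many others have local $m$-means with some constant. So $X$ has a Lipschitz $m$-mean whose constant depends only on $m$ and on the bundles $Z_j$ with $j\le m$. By Theorem~\ref{thm:switch} and Lemma~\ref{lem:forget}, $X$ has the LCP. Moreover, there is a retraction $X(n-1)\to X$ with a Lipschitz bound $C_n$ that depends only on $n$ and on the bundles $Z_j$ with $j<n$.

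An $L$-Lipschitz retraction $X(n)\to X(n-1)$ therefore yields a $C_nL$-Lipschitz $n$-mean. Lemma~\ref{lem:obstruction} gives $L\ge\theta_n/(4C_n\epsilon_n)$. Choosing $\epsilon_5,\epsilon_6,\dots$ in turn, we can make these lower bounds as large as we like. Passing to the length metric changes them by at most an absolute factor.
\end{proof}

\section{Retractions that exist only for large sets}\label{sec:descent}

In a space with a Lipschitz bicombing, a Lipschitz retraction $X(n+1)\to X(n)$ yields one from $X(n)$ to $X(n-1)$, by Theorem~\ref{thm:criterion}. For general spaces this fails for every $n$.

\begin{theorem}\label{thm:descent}
For every $n\ge2$ there is a compact polyhedron $X\subset\mathbb R^5$ such that $X(k)$ is a Lipschitz retract of $X(k+1)$ for all $k\ge n$, while for $1\le k<n$ it is not even a continuous retract.
\end{theorem}

Let $Y$ be a finite $2$-complex that is acyclic over $\mathbb Z$ but not simply connected. An example is the presentation complex of the binary icosahedral group $\langle a,b\mid a^5=b^3=(ab)^2\rangle$. Triangulate $Y$ and embed it linearly in $\mathbb R^5$.

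\begin{lemma}\label{lem:acyclic}
For every $k\ge2$, the space $Y(k)$ is contractible and is a Lipschitz retract of $Y(k+1)$.
\end{lemma}

\begin{proof}
The polyhedron $Y$ is a Lipschitz retract of a neighborhood in $\mathbb R^5$. Hence $Y(k)$ is a Lipschitz retract of a neighborhood in $\mathbb R^5(k)$. The latter space is an absolute Lipschitz retract~\cite[Corollary 1.2]{Kovalev2016}. Embedding it isometrically in $\ell^\infty$, we find that $Y(k)$ is a Lipschitz retract of a neighborhood in $\ell^\infty$. In particular, it is a compact absolute neighborhood retract.

The product $Y^k$ is acyclic. So is $\fat_k\subset Y^k$, by the Mayer--Vietoris sequence: it is the union of the subpolyhedra $\{x_i=x_j\}$, all of whose intersections are powers of $Y$. The quotient of a finite acyclic complex by a finite group is acyclic~\cite[Theorem 2.15]{AdemDavis}. Since $Y(k)$ is obtained from $Y(k-1)$ by attaching $Y^k/S_k$ along $\fat_k/S_k$, induction shows that $Y(k)$ is acyclic.

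We have $\pi_1(Y(2))=H_1(Y)=0$, because $Y(2)$ is the symmetric square of $Y$~\cite{Smith}. For $k\ge3$, the $k$th finite subset space of any connected complex is simply connected~\cite{Tuffley}. Thus $Y(k)$ is contractible, and therefore it is an absolute retract. Take a continuous retraction $Y(k+1)\to Y(k)\subset\ell^\infty$, approximate it using Lemma~\ref{lem:approx}, and compose with the neighborhood retraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Let $X=Y\cup P$, where $P$ consists of $n-2$ points whose distances from $Y$ exceed $\diam Y$.

Suppose $k\ge n$. Write $A\in X(k+1)$ as $A'\cup Q$ with $A'\subset Y$ and $Q\subset P$. Then $l=k-|Q|\ge2$ and $|A'|\le l+1$. If $A'$ is empty, leave $A$ unchanged. Otherwise send $A$ to $\retr_l(A')\cup Q$, where $\retr_l\colon Y(l+1)\to Y(l)$ comes from Lemma~\ref{lem:acyclic}. This defines a retraction onto $X(k)$. The bounded space $X(k+1)$ splits into finitely many pieces at positive distances from one another, according to $Q$ and to whether $A'$ is empty. The retraction is Lipschitz on each piece, hence Lipschitz.

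Suppose $k<n$, and choose $Q\subset P$ with $|Q|=k-1$. The connected set $\{A'\cup Q\colon A'\in Y(2)\}$ contains the set $\{\{y\}\cup Q\colon y\in Y\}$, which is a component of $X(k)$. A continuous retraction $X(k+1)\to X(k)$ would therefore restrict to a retraction $Y(2)\to Y$. This is impossible, since $Y(2)$ is contractible and $Y$ is not.
\end{proof}

\section{Questions and remarks}\label{sec:questions}

\begin{question}\label{q:mixer}
Let $X$ be a compact or unbounded quasiconvex space with the LCP. Must $X$ have a Lipschitz mixer?
\end{question}

By Theorem~\ref{thm:labeled}, this is the same as asking whether such a space has a Lipschitz bicombing. The mixer enters the proof of Lemma~\ref{lem:local-bicombing} because the two points of $g(x,y,s)$ may meet and separate many times before they finally merge. We see no other way to follow one of them in a Lipschitz manner.

\begin{remark}
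A Lipschitz bicombing makes a space Lipschitz $k$-connected for all $k$. If the space is also complete and has finite Nagata dimension, then it is an absolute Lipschitz retract~\cite{LangSchlichenmaier}, and so it has Lipschitz means of all orders. The spaces in Theorem~\ref{thm:hierarchy} therefore have infinite Nagata dimension. The compact examples show that finite Hausdorff dimension is no substitute for this hypothesis.
\end{remark}

\begin{question}
Can the spaces in Theorem~\ref{thm:hierarchy} be chosen among the closed subsets of a Hilbert space?
\end{question}

\begin{question}
Does the Wasserstein space $\mathcal P_2(\mathbb R^d)$ have a Lipschitz bicombing when $d\ge2$? Averaging of measures gives Lipschitz means of all orders, so by Theorem~\ref{thm:labeled} this is equivalent to the existence of labeled retractions of all its powers.
\end{question}

\end{document}
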